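\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pv}{\operatorname{pv}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp kernel regularity for jump formulas]{Sharp kernel regularity for jump formulas and principal values on rectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


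\begin{abstract}
We prove that the jump formulas on arbitrary $n$-rectifiable subsets of $\R^{n+1}$ hold for every odd Calder\'on--Zygmund kernel $\Omega(x/|x|)/|x|^n$ with $\Omega\in W^{1,2}(S^n)$. They were known for kernels of class $C^2$. Both Sobolev exponents are optimal in every dimension, and in the plane the condition is necessary as well as sufficient. We also characterize the admissible kernels for $1$-rectifiable sets in $\R^d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le n<d$ be integers and put $m=d-n$. By an \emph{$n$-dimensional kernel} in $\R^d$ we mean a function
$$K(x)=\frac{\Omega(x/|x|)}{|x|^n},$$
where $\Omega:S^{d-1}\to\R$ is odd and H\"older continuous with some exponent $\eta\in(0,1]$. These are the odd Calder\'on--Zygmund kernels that are homogeneous of degree $-n$. Vector valued kernels can be treated one component at a time. For $\nu$ in the space $M(\R^d)$ of finite signed Radon measures, put
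$$T_\ve\nu(x)=\int_{|x-y|>\ve}K(x-y)\,d\nu(y),\qquad T_*\nu=\sup_{\ve>0}|T_\ve\nu|,\qquad \pv T\nu=\lim_{\ve\to0}T_\ve\nu.$$
Limits are required to be finite. Graphs are $n$-dimensional and may be rotated. We say that $T$ is \emph{bounded on} a Lipschitz graph $\Gamma$ if the operators $g\mapsto T_\ve(g\,\HH^n|_\Gamma)$ are uniformly bounded in $L^2(\HH^n|_\Gamma)$.

Let $E$ be a Borel $n$-rectifiable set, so that countably many Lipschitz graphs cover $\HH^n$-almost all of $E$. At almost every $x\in E$ these graphs determine a tangent $n$-plane $L_x$, which we regard as a linear subspace. For $0<a<1$ consider the cone
$$\CC_a(x)=\{y\in\R^d:\dist(y-x,L_x)>a|y-x|\}.$$
For a linear $n$-plane $L$ and $w\notin L$, set
\begin{equation}\label{eqCK}
\begin{split}
C_K(L,w)&=\frac12\int_L\bigl(K(z+w)-K(z-w)\bigr)\,d\HH^n(z)\\
&=\lim_{R\to\infty}\int_{L\cap B(0,R)}K(w-z)\,d\HH^n(z).
\end{split}
\end{equation}
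This is a bounded, continuous and odd function of $w$, and it depends only on the direction of the component of $w$ orthogonal to $L$. We say that $K$ has the \emph{jump property} if, for every such $E$, every $\nu\in M(\R^d)$ and all $0<b<a<1$, at $\HH^n$-a.e.\ $x\in E$ the principal value $\pv T\nu(x)$ exists and
\begin{equation}\label{eqJ}
\lim_{\CC_a(x)\ni y\to x}\Bigl(T_{b|x-y|}\nu(y)-C_K(L_x,y-x)\,f(x)\Bigr)=\pv T\nu(x).
\end{equation}
Here $f$ is the density of the absolutely continuous part of $\nu$ with respect to $\HH^n|_E$.

When $d=n+1$, write $C_K(N)=C_K(N^\perp,N)$ for $N\in S^n$, and choose a unit normal $N_x$ to $L_x$. Let $T^\pm\nu(x)$ be the limit of $T_{b|x-y|}\nu(y)$ as $y\to x$ in the half of $\CC_a(x)$ that contains $x\pm N_x$. Then \eqref{eqJ} says that both limits exist and satisfy the jump formulas
\begin{equation}\label{eqjump}
\frac{T^+\nu(x)+T^-\nu(x)}2=\pv T\nu(x),\qquad \frac{T^+\nu(x)-T^-\nu(x)}2=C_K(N_x)\,f(x).
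\end{equation}

This formulation is due to Tolsa \cite{To3}, who proved \eqref{eqjump} for $\Omega\in C^2(S^n)$. See \cite{HMT} for earlier results on boundaries of domains. The two derivatives come from the theory of singular integrals on Lipschitz graphs. There $L^2$ boundedness was first obtained for very smooth kernels \cite{CMM,CDM,DS} and later for $C^2$ kernels \cite{To1}, and for $C^2$ kernels Mas \cite{Mas} proved that principal values exist. Other sufficient conditions can be derived by superposition from the quantitative bounds for the Cauchy integral \cite{Mu} and for the Calder\'on commutators; for the latter see \cite{ChJ} and the recent uniform estimate of Hern\'andez, Mateu and Prat \cite{HMP}. To my knowledge, these results do not reach all $C^1$ kernels, and no necessary condition on $\Omega$ was known.

We show that the threshold is one derivative in $L^2$.

\begin{theorem}\label{teo1}
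Let $K$ be an $n$-dimensional kernel in $\R^{n+1}$.
\begin{itemize}
\item[(i)] If $\Omega\in W^{1,2}(S^n)$, then $K$ has the jump property. That is, for every $n$-rectifiable set $E$ and every $\nu\in M(\R^{n+1})$, the limits $\pv T\nu$ and $T^\pm\nu$ exist and satisfy \eqref{eqjump} $\HH^n$-a.e.\ in $E$.
\item[(ii)] If $K$ has the jump property, then the restriction of $C_K$ to every great circle of $S^n$ belongs to $W^{1,2}$.
\item[(iii)] If $n=1$, then $K$ has the jump property if and only if $\Omega\in W^{1,2}(S^1)$.
\end{itemize}
\end{theorem}

This will follow from two results valid in every codimension. The first one identifies the jump property with an $L^2$ estimate.

\begin{theorem}\label{teo2}
For an $n$-dimensional kernel in $\R^d$, the following are equivalent.
\begin{itemize}
\item[(a)] $K$ has the jump property.
\item[(b)] For every compact subset $E$ of a $C^1$ graph, $T_*(\HH^n|_E)<\infty$ $\HH^n$-a.e.\ in $E$.
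\item[(c)] For some $r>0$, $T$ is bounded on all $r$-Lipschitz graphs, with a uniform bound.
\end{itemize}
\end{theorem}

The second one relates these properties to convexity. Let $V$ be a subspace of $\R^d$ and let $\omega$ be a function defined on its unit sphere $S_V$. Denote by $[\omega]_V^2$ the infimum of $\max_{S_V}p$ over all seminorms $p$ on $V$ such that
\begin{equation}\label{eqnorm}
|\omega(u)-\omega(v)|^2\le p(u)+p(v)-p(u+v)\qquad\text{for all }u,v\in S_V,
\end{equation}
with $\inf\varnothing=\infty$. Let $G(d,m+1)$ be the Grassmannian of $(m+1)$-dimensional subspaces, with its invariant probability measure $dV$. For $V\in G(d,m+1)$, the function
$$\pi_VK(x)=\int_{V^\perp}K(x+z)\,d\HH^{n-1}(z),\qquad x\in V\setminus\{0\},$$
is a $1$-dimensional kernel in $V$.

\begin{theorem}\label{teo3}
Let $K$ be an $n$-dimensional kernel in $\R^d$.
\begin{itemize}
\item[(i)] If $\int_{G(d,m+1)}[\Omega]_V\,dV<\infty$, then $T$ is bounded on every Lipschitz graph and $K$ has the jump property.
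\item[(ii)] If $K$ has the jump property, then $[\pi_VK]_V<\infty$ for every $V\in G(d,m+1)$.
\end{itemize}
In particular, a $1$-dimensional kernel in $\R^d$ has the jump property if and only if there is a norm $\|\cdot\|$ on $\R^d$ such that
$$|\Omega(u)-\Omega(v)|^2\le\|u\|+\|v\|-\|u+v\|\qquad\text{for all }u,v\in S^{d-1}.$$
\end{theorem}

The following comments describe the scope and the sharpness of these results.

\begin{itemize}
\item If the jump property fails, then it fails for $\nu=\HH^n|_E$, with $E$ a compact subset of a $C^1$ graph. By Theorem \ref{teo2} and \eqref{eqcone} below, $E$ can be chosen so that, on a subset of positive measure, the truncated integrals are unbounded and so is $T_{b|x-y|}\nu(y)$ as $y\to x$ along any ray.

\item For $\alpha>0$, the kernel
$$K(x)=\frac{\sgn(x_1)\,|x_1|^\alpha}{|x|^{n+\alpha}},\qquad x\in\R^{n+1},$$
has the jump property if and only if $\alpha>1/2$. Indeed, $\Omega\in W^{1,2}(S^n)$ exactly in this range. Moreover, if $V$ is the $(x_1,x_2)$-plane, then $\pi_VK$ is a positive multiple of the same kernel with $n=1$, so Theorem \ref{teo3}(ii) and Lemma \ref{lemcircle} exclude $\alpha\le1/2$. The case $\alpha=1/2$ shows that in no dimension can $W^{1,2}$ be replaced by $W^{1,p}$ with $p<2$, or by $W^{s,2}$ with $s<1$.

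\item Every Lipschitz $\Omega$ gives the jump property, in every codimension, since $2-|u+v|\ge|u-v|^2/4$ for unit vectors. No weaker modulus of continuity suffices. Let $\rho$ be a concave modulus with $\rho(t)/t\to\infty$ as $t\to0$; we may assume that $\rho(t)\le\sqrt t$. Choose increasing odd integers $N_k$ with $\sum_kN_k^{-1}/\rho(N_k^{-1})<\infty$. Then $\omega(e^{i\phi})=\sum_kN_k^{-1}\cos(N_k\phi)$ has modulus $O(\rho)$ and is not in $W^{1,2}$. Put
$$K(x,z)=\frac{\omega(x/|x|)}{|x|^n}\,\psi\Bigl(\frac z{|x|}\Bigr),\qquad (x,z)\in\R^2\times\R^{d-2},$$
with $\psi\ge0$ even, smooth, compactly supported and $\psi(0)>0$. Its angular part has modulus $O(\rho)$. As in the previous example, the jump property fails already for subsets of $\R^{n+1}$.

\item For $n\ge2$ the condition $\Omega\in W^{1,2}(S^n)$ is not necessary (Remark \ref{remgap}). In this case I do not know an explicit condition on $\Omega$ that is both necessary and sufficient.

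\item For $L^2$ boundedness on Lipschitz graphs and for principal values, homogeneity is not needed if $|\nabla K(x)|\lesssim|x|^{-n-1}$ (Remark \ref{remnh}).
\end{itemize}

The main new ingredient is Lemma \ref{lemkey}. It estimates $T1$ on a Lipschitz curve through the defect in Jensen's inequality, which telescopes over the scales. It does not use the boundedness of the Cauchy integral. The method of rotations and the $T1$ theorem \cite{DJ} then give Theorem \ref{teo3}(i). For the converse, the required convex function is obtained from an extremal problem, in the spirit of Burkholder's method \cite{Bu}. Graphs that oscillate at widely separated scales were used by David \cite{Da} to bound the norm of the Cauchy integral from below.

The implication (c)$\Rightarrow$(a) in Theorem \ref{teo2} combines known ideas, and it is proved here for completeness. The averaging argument for principal values comes from Mattila and Verdera \cite{MV}; see also \cite{JM}. The passage to general measures and to non-tangential limits follows \cite{MM} and \cite{To3}.

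\section{Proof of Theorem \ref{teo2}}\label{sec2}

Constants may depend on $d$, $K$, $a$, $b$ and on an upper bound for the Lipschitz constants involved. For a Lipschitz map $A:\R^n\to\R^m$ with graph $\Gamma_A$, put
$$k_A(x,y)=K\bigl(x-y,A(x)-A(y)\bigr),\qquad S_{\ve,R}A(x)=\int_{\ve<|x-y|\le R}k_A(x,y)\,dy.$$
Then $k_A$ is an antisymmetric standard kernel in $\R^n$. Let $J\ge1$ be the Jacobian of $x\mapsto(x,A(x))$. Truncating with the distance of $\R^n$ instead of that of $\R^d$ produces an error controlled by the Hardy--Littlewood maximal function. So $T$ is bounded on $\Gamma_A$ if and only if the operators $\TT_\ve g(x)=\int_{|x-y|>\ve}k_A(x,y)g(y)\,dy$ are uniformly bounded in $L^2(\R^n)$. We use three classical results.

\begin{itemize}
\item[(F1)] \emph{The $T1$ theorem} (\cite{DJ}; see \cite[VII.3.4 and I.7]{St} for this form). The operators $\TT_\ve$ are uniformly bounded in $L^2$ if and only if
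\begin{equation}\label{eqT1}
\int_B|S_{\ve,R}A|^2\,dx\le CR^n
\end{equation}
for all $0<\ve<R$ and all balls $B$ of radius $R$. Each bound controls the other.

\item[(F2)] If $T$ is bounded on a Lipschitz graph $\Gamma$, then $T_*$ and $M_n\nu(x)=\sup_{r>0}r^{-n}|\nu|(B(x,r))$ are bounded from $M(\R^d)$ to $L^{1,\infty}(\HH^n|_\Gamma)$. See \cite[Chapter 2]{To2}.

\item[(F3)] \emph{The John--Str\"omberg theorem} \cite{Str}. If for every cube $Q\subset\R^n$ there is a constant $c_Q$ with $|\{x\in Q:|u(x)-c_Q|>\lambda\}|\le|Q|/4$, then $\|u\|_{BMO}\lesssim\lambda$.
\end{itemize}

The size and smoothness of $K$ also give the standard estimate
\begin{equation}\label{eqcone}
\bigl|T_{b|X-Y|}\nu(Y)-T_{2|X-Y|}\nu(X)\bigr|\lesssim M_n\nu(X),\qquad X\ne Y\in\R^d.
\end{equation}
The implication (a)$\Rightarrow$(b) is immediate.

\subsection*{Proof that (c) implies (a)}
Countably many $r$-Lipschitz graphs cover almost all of any rectifiable set. So we may assume that $E=\Gamma_A$ and that $T$ is bounded on $E$. For $X\in E$ let
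$$\Theta\nu(X)=\limsup\bigl|T_{b|X-Y|}\nu(Y)-C_K(L_X,Y-X)f(X)-T_\ve\nu(X)\bigr|,$$
where $\ve\to0$ and $\CC_a(X)\ni Y\to X$ independently. We must show that $\Theta\nu=0$ a.e.

The operator $\Theta$ is sublinear, and $\Theta\nu\lesssim T_*\nu+M_n\nu$ a.e.\ by \eqref{eqcone}. By (F2), the measures with $\Theta\nu=0$ a.e.\ form a closed subspace of $M(\R^d)$. Clearly $\Theta\nu=0$ a.e.\ outside $\supp\nu$. So this subspace contains all measures supported on compact $\HH^n|_E$-null sets, and hence all singular measures. Since step functions are dense in $L^1(\R^n)$, it remains to treat the case where $\nu$ is the image of $\chi_Q\,dx$ under $x\mapsto(x,A(x))$, for a cube $Q$. Then $f=1/J$ a.e.\ above $Q$.

Let $\TT$ be a weak limit of $\TT_{\ve_j}$ for some $\ve_j\to0$. This operator is antisymmetric, and $\TT g$ is given by the kernel $k_A$ outside $\supp g$. Fix an interior point of $Q$ at which $A$ is differentiable and which is a Lebesgue point of $\TT\chi_Q$. After a translation this point is $0$ and $A(0)=0$. The maps $A_\ve(y)=A(\ve y)/\ve$ converge locally uniformly to a linear map $A_0$, with graph $L$. Write $Z_\ve(y)=(y,A_\ve(y))$.

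Let $B_\ve=B(0,\ve)\subset Q$. Since $\int_{B_\ve}\TT\chi_{B_\ve}=0$, rescaling gives
\begin{multline*}
\frac1{|B_\ve|}\int_{B_\ve}\TT\chi_Q-T_\ve\nu(0)\\
=\frac1{|B_1|}\int_{B_1}\int_{Q/\ve}\Bigl(k_{A_\ve}(z,y)\chi_{\{|y|>1\}}-k_{A_\ve}(0,y)\chi_{\{|Z_\ve(y)|>1\}}\Bigr)\,dy\,dz.
\end{multline*}
The integrand is $O(1+|z-y|^{-n}\chi_{\{|y|>1\}})$ for $|y|\le2$ and $O(|y|^{-n-\eta})$ for $|y|>2$. By dominated convergence, the right side tends to the same expression with $A_0$ in place of $A_\ve$ and $\R^n$ in place of $Q/\ve$. That expression vanishes, because its integrand is odd in $(z,y)$. Thus $\pv T\nu(0)$ exists.

Now let $\CC_a(0)\ni Y_j\to0$ and $r_j=|Y_j|$. It is enough to consider sequences for which $w_j=Y_j/r_j$ converges to some $w$. Since $\dist(w,L)\ge a>b$, the ball $\bar B(w_j,b)$ misses the graph of $A_{r_j}$ for large $j$. By dominated convergence again,
\begin{align*}
T_{br_j}\nu(Y_j)-T_{r_j}\nu(0)&=\int_{Q/r_j}\Bigl(K(w_j-Z_{r_j})-K(-Z_{r_j})\chi_{\{|Z_{r_j}|>1\}}\Bigr)\,dy\\
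&\longrightarrow\frac1{J(0)}\int_L\Bigl(K(w-Z)-K(-Z)\chi_{\{|Z|>1\}}\Bigr)\,d\HH^n(Z).
\end{align*}
By \eqref{eqCK} and the oddness of $K$, the last integral equals $C_K(L,w)=\lim_jC_K(L,Y_j)$. This proves (a).

\subsection*{Proof that (b) implies (c)}
Fix an orthogonal splitting $\R^d=\R^n\times\R^m$ and let $Q_0=[0,1]^n$.

\begin{lemma}\label{lemglue}
If {\rm(b)} holds, there are $r,\lambda>0$ such that, for every smooth $r$-Lipschitz map $G:\R^n\to\R^m$ and every $0<s<1$,
$$|\{x\in Q_0:|S_{s,1}G(x)|>\lambda\}|\le1/8.$$
\end{lemma}

\begin{proof}
Suppose not. Put $r_k=4^{-k}$, $\delta_k=2^{-k}/(100n)$ and $Q_k'=[\delta_k,1-\delta_k]^n$. Note that $|S_{s,1}G|\lesssim\log(1/\delta_k)$ whenever $s\ge\delta_k$. Hence for each $k\ge1$ there are a smooth $r_k$-Lipschitz map $G_k$ with $G_k(0)=0$, a number $0<s_k<\delta_k$, and a set $H_k'\subset[2\delta_k,1-2\delta_k]^n$ such that
$$|H_k'|\ge1/10,\qquad |S_{s_k,\delta_k}G_k|>k\quad\text{on }H_k'.$$
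Take smooth functions $0\le\chi_k\le1$, compactly supported in the interior of $Q_0$, with $\chi_k=1$ on $Q_k'$ and $|\nabla\chi_k|\lesssim1/\delta_k$.

We construct smooth maps $A_k$ and sets $U_k$. Each $U_k$ is a finite union of disjoint congruent closed cubes, on each of which $A_k$ is $r_k$-Lipschitz. Start with $A_0=0$ and $U_0=Q_0$. At step $k$, tile $U_{k-1}$ by a family $\QQ_k$ of cubes $Q=x_Q+\ell_kQ_0$. Here $\ell_0=1$, and $\ell_k\le\ell_{k-1}/2$ will be taken small. Put $A_k=A_{k-1}$ outside $U_{k-1}$. For $x=x_Q+\ell_ky\in Q$, put
$$A_k(x)=(1-\chi_k(y))\,A_{k-1}(x)+\chi_k(y)\bigl(A_{k-1}(x_Q)+\ell_kG_k(y)\bigr).$$
Finally let
$$U_k=\bigcup_{Q\in\QQ_k}(x_Q+\ell_kQ_k'),\qquad H_k=\bigcup_{Q\in\QQ_k}(x_Q+\ell_kH_k').$$
Then $|U_k|\ge1/2$ and $|H_k|\ge1/20$. For $x\in H_k$ we have $\bar B(x,\delta_k\ell_k)\subset U_k$ and, by scaling,
\begin{equation}\label{eqbig}
|S_{s_k\ell_k,\delta_k\ell_k}A_k(x)|>k.
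\end{equation}
Moreover $\|A_k-A_{k-1}\|_\infty\lesssim\ell_k$ and $\|\nabla A_k-\nabla A_{k-1}\|_\infty\lesssim r_{k-1}/\delta_k\lesssim2^{-k}$. So $A_k$ converges in $C^1$ to a map $A$, with $\|A-A_k\|_\infty\lesssim\ell_{k+1}$. Its Jacobian satisfies $1\le J\lesssim1$, and $J=1$ on $U=\bigcap_kU_k$.

Next we remove a part of the graph in order to compensate for $J$. The open frames $W_Q=\operatorname{int}(Q)\setminus(x_Q+\ell_kQ_k')$, for $Q\in\QQ_k$ and $k\ge1$, are pairwise disjoint and do not meet $U$. Choose open sets $O_Q\subset W_Q$ with $\int_{W_Q\setminus O_Q}J=|W_Q|$. Let $P=Q_0\setminus\bigcup_QO_Q$, and let $E$ be the graph of $A$ over the compact set $P$. Up to a null set, each $Q\in\QQ_k$ is the union of $Q\cap U$ and of the frames that it contains. Therefore
\begin{equation}\label{eqmass}
\int_{Q\cap P}J\,dy=|Q|\qquad\text{for all }Q\in\QQ_k,\ k\ge1.
\end{equation}

Let $x\in H_k$ and $R_x=\{y:s_k\ell_k<|x-y|\le\delta_k\ell_k\}$. We claim that
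\begin{equation}\label{eqcomp}
\Bigl|\int_{R_x\cap P}k_A(x,y)J(y)\,dy-\int_{R_x}k_{A_k}(x,y)\,dy\Bigr|\le C_k\,\ell_{k+1}^\eta,
\end{equation}
where $C_k$ depends only on the first $k$ steps. Indeed, replacing $k_A$ by $k_{A_k}$ costs at most $C_k\ell_{k+1}^\eta$. The cubes of $\QQ_{k+1}$ cover $R_x$, and those meeting $\partial R_x$ have total volume at most $C_k\ell_{k+1}$. On each cube contained in $R_x$ we use \eqref{eqmass} and the H\"older continuity of $k_{A_k}(x,\cdot)$.

Choose $\ell_{k+1}$ so that the right side of \eqref{eqcomp} is at most $1$. By \eqref{eqbig},
$$2\,T_*(\HH^n|_E)(x,A(x))\ge k-C\qquad\text{for }x\in H_k.$$
The set $\limsup_kH_k$ is contained in $U\subset P$ and has measure at least $1/20$. This contradicts (b).
\end{proof}

Let $A$ be smooth and $r$-Lipschitz, and let $u=S_{\ve,R}A$. Let $Q$ be a cube of side $\ell$. By the lemma and scaling, for each $s<\ell$ we have $|S_{s,\ell}A|\le\lambda$ on $Q$ outside a set of measure at most $|Q|/8$. By the standard kernel estimates, $S_{s,R}A$ has oscillation $O(1)$ on $Q$ whenever $\ell\le s\le R$. If $\ell\le\ve$, the second fact applies to $u$ itself. Otherwise write
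$$u=S_{\ve,\ell}A+S_{\ell,R}A\quad\text{if }\ell\le R,\qquad u=S_{\ve,\ell}A-S_{R,\ell}A\quad\text{if }\ell>R.$$
In all cases the hypothesis of (F3) holds with $2\lambda+C$ in place of $\lambda$. Thus $\|u\|_{BMO}\lesssim1$. If $B$ is a ball of radius $R$, antisymmetry gives
$$\Bigl|\int_Bu\Bigr|\lesssim\int_B\int_{2B\setminus B}\frac{dy\,dx}{|x-y|^n}\lesssim R^n.$$
Now \eqref{eqT1} follows from the John--Nirenberg inequality. By mollification it holds for every $r$-Lipschitz map $A$, with the same constant.

By (F1), $T$ is uniformly bounded on the $r$-Lipschitz graphs over the chosen $n$-plane. An $(r/2)$-Lipschitz graph over a sufficiently close $n$-plane is contained in one of these. Hence (c) follows from the compactness of $G(d,n)$. \qed

\section{Proof of Theorem \ref{teo3}}

For a function $\Phi$ on a convex set, and for a sublinear function $q$, write
$$\Delta_\Phi(u,w)=\Phi(u)+\Phi(w)-2\Phi\Bigl(\frac{u+w}2\Bigr),\qquad d_q(u,w)=q(u)+q(w)-q(u+w).$$
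If $s,t\ge1$, then $q(su+tw)\le q(u+w)+(s-1)q(u)+(t-1)q(w)$. So
\begin{equation}\label{eqmono}
d_q(u,w)\le d_q(su,tw)\qquad\text{for }s,t\ge1.
\end{equation}
By the Arzel\`a--Ascoli theorem, the infimum defining $[\Omega]_V$ is attained when it is finite. For the same reason $[\Omega]_V$ is lower semicontinuous in $V$, and also in $\Omega$ with respect to uniform convergence.

\subsection*{The sufficient condition}
For a map $A:\R\to\R^m$ and $t>0$, put
$$a_t(x)=\frac{A(x+t)-A(x)}t.$$

\begin{lemma}\label{lemkey}
Let $\Phi:\R^m\to\R$ be convex. Let $F_t(u)$ be continuous in $(t,u)\in(0,\infty)\times\R^m$, and suppose that $|F_t(u)-F_t(w)|^2\le\Delta_\Phi(u,w)$ for all $t,u,w$. Then, for every compactly supported Lipschitz map $A:\R\to\R^m$ and all $0<\ve<R$,
$$\int_\R\Bigl|\int_\ve^R\bigl(F_t(a_t(x-t))-F_t(a_t(x))\bigr)\frac{dt}t\Bigr|^2dx\le C\int_\R\bigl(\Phi(A')-\Phi(0)\bigr)\,dx,$$
where $C$ is an absolute constant.
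\end{lemma}

\begin{proof}
Since $\int A'=0$, we may subtract a supporting affine function and assume that $\Phi\ge0=\Phi(0)$. Put
$$e_0=\int\Phi(A')\,dx,\qquad e(t)=\int\Phi(a_t)\,dx,\qquad g_t=F_t(a_t)-F_t(0).$$
By Jensen's inequality, $0\le e(t)\le e_0$. Hence, for $0<\alpha<\beta$,
\begin{equation}\label{eqfrul}
\int_\ve^R\bigl(e(\alpha t)-e(\beta t)\bigr)\frac{dt}t=\int_{\alpha\ve}^{\beta\ve}e(t)\frac{dt}t-\int_{\alpha R}^{\beta R}e(t)\frac{dt}t\le e_0\log\frac\beta\alpha.
\end{equation}

Suppose that $(1+\rho)v=u+\rho w$ with $\rho>0$. Let $\Psi\ge0$ be the difference between $\Phi$ and a supporting affine function at $v$. Then
\begin{equation}\label{eqjensen}
\begin{split}
|F_t(u)-F_t(v)|^2&\le\Delta_\Psi(u,v)\le\Psi(u)+\rho\Psi(w)\\
&=\Phi(u)+\rho\Phi(w)-(1+\rho)\Phi(v).
\end{split}
\end{equation}
Apply this to the two decompositions
$$(1+\rho)\,a_{(1+\rho)t}(x)=a_t(x)+\rho\,a_{\rho t}(x+t)=a_t(x+\rho t)+\rho\,a_{\rho t}(x).$$
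Integration in $x$ and the triangle inequality give
$$\|g_t(\cdot+\rho t)-g_t\|_2^2\le4\bigl(e(t)+\rho\,e(\rho t)-(1+\rho)\,e((1+\rho)t)\bigr).$$
By \eqref{eqfrul},
$$\int_\ve^R\|g_t(\cdot+\rho t)-g_t\|_2^2\,\frac{dt}t\le4e_0\Bigl(\log(1+\rho)+\rho\log\bigl(1+\tfrac1\rho\bigr)\Bigr).$$
The right side is integrable on $(0,\infty)$ against $\rho^{-3/2}d\rho$. Also
$$\int_0^\infty|e^{i\rho t\xi}-1|^2\rho^{-3/2}\,d\rho=c\,|t\xi|^{1/2}$$
with $c>0$. So Plancherel's theorem yields
\begin{equation}\label{eqsob}
\int_\ve^R\int_\R|t\xi|^{1/2}\,|\widehat{g_t}(\xi)|^2\,d\xi\,\frac{dt}t\le Ce_0.
\end{equation}
The function to be estimated has Fourier transform $\int_\ve^R(e^{-it\xi}-1)\,\widehat{g_t}(\xi)\,dt/t$. The integral $\int_0^\infty|e^{-it\xi}-1|^2\,|t\xi|^{-1/2}\,dt/t$ is finite and independent of $\xi\neq0$. The lemma now follows from the Cauchy--Schwarz inequality and \eqref{eqsob}.
\end{proof}

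Assume the hypothesis of Theorem \ref{teo3}(i). By rotation invariance and Fubini's theorem, almost every $W\in G(d,m)$ satisfies
\begin{equation}\label{eqgood}
\int_{S_{W^\perp}}[\Omega]_{\R\theta\oplus W}\,d\theta<\infty.
\end{equation}
A Lipschitz graph over an $n$-plane is contained in a Lipschitz graph over any sufficiently close $n$-plane. So it is enough to consider $\Gamma_A$, with $A:\R^n\to\R^m$ Lipschitz, assuming \eqref{eqgood} for $W=\{0\}\times\R^m$. We check \eqref{eqT1}. Let $B=B(x_0,R)$. Replacing $A$ by the product of $A-A(x_0)$ and a cutoff equal to $1$ on $2B$, we may assume that $\supp A\subset3B$. This increases the Lipschitz constant by at most a fixed factor.

For $\theta\in S^{n-1}$, put $V_\theta=\R\theta\times\R^m$ and
$$F^\theta(u)=K(\theta,u)=(1+|u|^2)^{-n/2}\,\Omega\Bigl(\frac{(\theta,u)}{|(\theta,u)|}\Bigr).$$
For almost every $\theta$ there is a seminorm $p$ on $V_\theta$ which attains $[\Omega]_{V_\theta}$. The first factor above is Lipschitz and at most $1$, and $|(\theta,u)|\ge1$. Hence \eqref{eqmono} gives
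$$|F^\theta(u)-F^\theta(w)|^2\le2\,d_p\bigl((\theta,u),(\theta,w)\bigr)+C|u-w|^2=\Delta_{\Phi_\theta}(u,w),$$
where $\Phi_\theta(u)=2p(\theta,u)+2C|u|^2$. On bounded sets, $0\le\Phi_\theta\lesssim1+[\Omega]_{V_\theta}^2$.

In polar coordinates, $S_{\ve,R}A=\frac12\int_{S^{n-1}}I_\theta\,d\theta$, where
$$I_\theta(x)=\int_\ve^R\Bigl[F^\theta\Bigl(\frac{A(x)-A(x-t\theta)}t\Bigr)-F^\theta\Bigl(\frac{A(x+t\theta)-A(x)}t\Bigr)\Bigr]\frac{dt}t.$$
Apply Lemma \ref{lemkey} on each line parallel to $\theta$ and integrate over these lines. We obtain
$$\|I_\theta\|_{L^2(\R^n)}^2\lesssim\int_{3B}\Phi_\theta(\partial_\theta A)\,dx\lesssim\bigl(1+[\Omega]_{V_\theta}^2\bigr)R^n.$$
Minkowski's inequality and \eqref{eqgood} give \eqref{eqT1}. So $T$ is bounded on every Lipschitz graph. The proof of (c)$\Rightarrow$(a) in Section \ref{sec2} used only boundedness on each graph separately, so $K$ has the jump property.

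\begin{rem}\label{remnh}
Let $K$ be odd, not necessarily homogeneous, with $|\nabla^jK(x)|\lesssim|x|^{-n-j}$ for $j=0,1$. The functions $F_t^\theta(u)=t^nK(t\theta,tu)$ are uniformly Lipschitz. So the argument above applies with $\Phi_\theta(u)=C|u|^2$, and $T$ is bounded on every Lipschitz graph. Moreover $\pv T\nu$ exists a.e.\ on every rectifiable set, for every $\nu\in M(\R^d)$. The proof is the one in Section \ref{sec2}, except that one passes to subsequences along which $\ve^nK(\ve\,\cdot)$ converges locally uniformly in $\R^d\setminus\{0\}$. Every such limit is odd.
\end{rem}

\subsection*{The necessary condition}
We first reduce Theorem \ref{teo3}(ii) to the case $n=1$. Let $E_0$ be a compact subset of a one-dimensional $C^1$ graph in $V$. Let $E=E_0\times\{z\in V^\perp:|z|\le2\}$, so that $\HH^n|_E$ is a product measure. Denote by $T^V$ the operator with kernel $\pi_VK$. For $x\in E_0$ and $z\in V^\perp$ with $|z|<1$,
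\begin{multline*}
\bigl|T_\ve(\HH^n|_E)(x+z)-T^V_\ve(\HH^1|_{E_0})(x)\bigr|\\
\lesssim\HH^1\bigl(E_0\cap\bar B(x,\ve)\bigr)\int_{V^\perp}\frac{dz'}{(\ve+|z'|)^n}+\HH^1(E_0)\int_{V^\perp\setminus B(0,1)}\frac{dz'}{|z'|^n}.
\end{multline*}
Since $\dim V^\perp=n-1$, this is bounded uniformly in $\ve$. So condition (b) of Theorem \ref{teo2} passes from $K$ to $\pi_VK$.

From now on $n=1$ and $K$ has the jump property. We must prove that $[\Omega]_{\R^d}<\infty$. Fix a point of $S^{d-1}$, and choose orthonormal coordinates in which it is $(1,0)\in\R\times\R^m$. Let $F(u)=K(1,u)$, and let $B=B(0,r)\subset\R^m$ be the open ball, with $r\le1$ as in Theorem \ref{teo2}(c).

Let $\PP$ be the class of continuous piecewise affine maps $A:\R\to\R^m$ such that $A'$ is $1$-periodic, has finitely many jumps in each period, and takes values in $B$. For $A\in\PP$ put $\bar A=\int_0^1A'$ and
$$D_tA(x)=F(a_t(x-t))-F(a_t(x)),\qquad SA(x)=\int_0^\infty D_tA(x)\,\frac{dt}t.$$
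Since $|a_t-\bar A|\le2/t$, we have $|D_tA|\lesssim\min(1,t^{-\eta})$. Also $D_tA(x)=0$ if $t$ is less than the distance from $x$ to the corners of $A$. Thus $SA$ is well defined away from the corners, and it is $1$-periodic with mean zero. Since $\int_\ve^1D_tA\,dt/t=S_{\ve,1}A$, condition (c) and (F1) give
$$\sup_{A\in\PP}\|SA\|_2<\infty.$$
Here and in the rest of this section, $\|\cdot\|_2$ is the norm of $L^2(0,1)$.

For $u,w\in B$, let $Z_{u,w}\in\PP$ vanish at $0$ and have slope $u$ on $I_1=(0,\frac12)$ and slope $w$ on $I_2=(\frac12,1)$.

\begin{lemma}\label{lembell}
There is a convex function $\Phi:B\to\R$ such that $\|SZ_{u,w}\|_2^2\le\Delta_\Phi(u,w)$ for all $u,w\in B$.
\end{lemma}

\begin{proof}
Consider the bounded function
$$\BB(v)=\sup\{\|SA\|_2^2:A\in\PP,\ \bar A=v\},\qquad v\in B.$$
Let $Z=Z_{u,w}$, and take $A_1,A_2\in\PP$ with $\bar A_1=u$ and $\bar A_2=w$. For even $N$, define $A^N\in\PP$ by $A^N(0)=0$ and $(A^N)'(x)=A_i'(Nx)$ for $x\in I_i$. The mean slope of $A^N$ is $(u+w)/2$, and $\|A^N-Z\|_\infty\le2/N$.

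Let $x\in I_i$ and $\delta(x)=\dist(x,\frac12\Z)$. For $t<\delta(x)$ we have $D_tA^N(x)=D_{Nt}A_i(Nx)$ and $D_tZ(x)=0$. For all $t$,
$$|D_tA^N(x)-D_tZ(x)|+|D_{Nt}A_i(Nx)|\lesssim\min\bigl(1,(Nt)^{-\eta}\bigr).$$
Hence
$$|SA^N(x)-SZ(x)-SA_i(Nx)|\lesssim\int_{N\delta(x)}^\infty\min(1,t^{-\eta})\,\frac{dt}t,$$
and the right side tends to $0$ in $L^2(0,1)$. The functions $SA_i(N\cdot)$ tend weakly to $0$, because $SA_i$ is periodic with mean zero. Therefore
$$\lim_{N\to\infty}\|SA^N\|_2^2=\|SZ\|_2^2+\tfrac12\|SA_1\|_2^2+\tfrac12\|SA_2\|_2^2.$$
Taking the supremum over $A_1$ and $A_2$, we get
$$\BB\Bigl(\frac{u+w}2\Bigr)\ge\|SZ\|_2^2+\tfrac12\BB(u)+\tfrac12\BB(w).$$
So $\Phi=-\BB/2$ satisfies the required inequality. It is bounded and midpoint convex, hence continuous and convex.
\end{proof}

\begin{lemma}\label{lemend}
For all $u,w\in B$ we have $|F(u)-F(w)|^2\lesssim\Delta_\Phi(u,w)$.
\end{lemma}

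\begin{proof}
Put $v=(u+w)/2$, $\xi=(u-w)/2$ and $\Delta=\Delta_\Phi(u,w)$. On a neighborhood of $[-1,1]$ define
$$g(s)=F(v+s\xi)-F(v),\qquad \varphi(s)=\Phi(v+s\xi).$$
By the symmetry between $u$ and $w$, it suffices to prove that $|g(1)|^2\lesssim\Delta$.

Let $\zeta(x)=\dist(x,\Z)$ and $b_t(x)=(\zeta(x+t)-\zeta(x))/t$, so that $|b_t|\le\min(1,1/(2t))$. For a H\"older function $h$ on $[-1,1]$, put
$$\Lambda h(x)=\int_0^\infty\bigl(h(b_t(x-t))-h(b_t(x))\bigr)\frac{dt}t.$$
The operator $\Lambda$ is linear and $\|\Lambda h\|_2\lesssim\Lip(h)$. For the identity function,
$$\Lambda(\mathrm{id})(x)=\int_0^\infty\bigl(2\zeta(x)-\zeta(x-t)-\zeta(x+t)\bigr)\frac{dt}{t^2}.$$
This is not zero, since its Fourier coefficients are $c|j|\,\widehat\zeta(j)$ with $c>0$.

Lemma \ref{lembell}, applied to the slopes $v+(s\pm\tau)\xi$, says that
\begin{equation}\label{eqline}
\|\Lambda[g(s+\tau\,\cdot)]\|_2^2\le\varphi(s+\tau)+\varphi(s-\tau)-2\varphi(s).
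\end{equation}
Let $g_\delta$ and $\varphi_\delta$ be the convolutions of $g$ and $\varphi$ with a smooth probability density supported in $[-\delta,\delta]$. By Jensen's inequality they also satisfy \eqref{eqline}, for $|s|\le1$ and small $\tau,\delta$. Dividing by $\tau^2$ and letting $\tau\to0$, we find that
$$|g_\delta'(s)|^2\,\|\Lambda(\mathrm{id})\|_2^2\le\varphi_\delta''(s)\qquad\text{for }|s|\le1.$$
Consequently
$$\int_{-1}^1(1-|s|)\,|g_\delta'(s)|^2\,ds\lesssim\varphi_\delta(1)+\varphi_\delta(-1)-2\varphi_\delta(0).$$
Apply the Cauchy--Schwarz inequality and let $\delta\to0$. Since $g(0)=0$, we obtain
\begin{equation}\label{eqlog}
|g(s)|^2\lesssim\Delta\,\log\frac1{1-|s|}\qquad\text{for }|s|<1.
\end{equation}

It remains to reach the endpoint. Let $x\in[\frac18,\frac38]$. Then $b_t(x-t)=1$ for $t\le x$, and $b_t(x)=1$ for $t\le\frac12-x$. Thus
$$\Lambda g(x)=g(1)\log\frac x{\frac12-x}+\int_x^\infty g(b_t(x-t))\frac{dt}t-\int_{\frac12-x}^\infty g(b_t(x))\frac{dt}t.$$
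Consider either of these integrals, and call its lower limit $t_0$. The argument $\beta$ of $g$ is the mean of $\zeta'$ over an interval of length $t$. On this interval $\zeta'$ takes each of the values $\pm1$ on a set of length at least $\min(t-t_0,\frac18)$. Hence
$$1-|\beta|\ge\frac2t\min\Bigl(t-t_0,\frac18\Bigr),\qquad |\beta|\le\frac1{2t}.$$
Use the first bound for $t\le1$ and the second for $t>1$. By \eqref{eqlog}, both integrals are $O(\Delta^{1/2})$. Also $\|\Lambda g\|_2^2\le\Delta$, by \eqref{eqline} with $s=0$ and $\tau=1$. Taking norms in $L^2(\frac18,\frac38)$ gives $|g(1)|\lesssim\Delta^{1/2}$.
\end{proof}

Finally we turn $\Phi$ into a norm. For $u\in B$ let $\hat u=(1,u)/|(1,u)|$, so that $\Omega(\hat u)=(1+|u|^2)^{1/2}F(u)$. By Lemma \ref{lemend}, the convex function $\Psi(u)=C(\Phi(u)+|u|^2)$, with $C$ large, satisfies
$$|\Omega(\hat u)-\Omega(\hat w)|^2\le\Delta_\Psi(u,w)\qquad\text{for }u,w\in B.$$
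Let $q(s,u)=\sup(\alpha s+\beta\cdot u)$, where $\alpha+\beta\cdot u$ runs over the supporting affine functions of $\Psi$ at the points of $\frac12B$. Then $q$ is finite and sublinear on $\R^d$, and $q(1,u)=\Psi(u)$ on $\frac12B$. For $u,w\in\frac12B$, \eqref{eqmono} gives
$$\Delta_\Psi(u,w)=d_q\bigl((1,u),(1,w)\bigr)\le d_q(2\hat u,2\hat w)=2\,d_q(\hat u,\hat w).$$
So the seminorm $2(q(x)+q(-x))$ satisfies \eqref{eqnorm}, with $\omega=\Omega$, for all pairs in an open cap around the point fixed at the beginning.

Cover $S^{d-1}$ by finitely many such caps, and add the corresponding seminorms. Two unit vectors $u,v$ that lie in no common cap are at distance at least some $c>0$, and so $2-|u+v|\ge c^2/4$. Adding a large multiple of the Euclidean norm, we get a norm that satisfies \eqref{eqnorm} on all of $S^{d-1}$. This proves (ii). The last assertion of the theorem follows because, for $n=1$, the only subspace $V$ is $\R^d$ and $\pi_VK=K$. \qed

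\section{Proof of Theorem \ref{teo1}}

Now $m=1$, so the subspaces $V$ in Theorem \ref{teo3} are planes.

\begin{lemma}\label{lemcircle}
Let $\dim V=2$ and let $\omega$ be continuous on $S_V$. Then $[\omega]_V<\infty$ if and only if $\omega\in W^{1,2}(S_V)$. In that case $[\omega]_V\approx\|\omega'\|_{L^2(S_V)}$, with absolute constants.
\end{lemma}

\begin{proof}
Identify $V$ with $\C$. If \eqref{eqnorm} holds, then for $0<t<\pi/2$,
$$\int_0^{2\pi}|\omega(e^{i(\phi+t)})-\omega(e^{i(\phi-t)})|^2\,d\phi\le(2-2\cos t)\int_0^{2\pi}p(e^{i\phi})\,d\phi\le2\pi t^2\max_{S_V}p.$$
So $\omega\in W^{1,2}$ and $\|\omega'\|_{L^2}\lesssim[\omega]_V$.

Conversely, suppose that $\omega\in W^{1,2}$. Let $h$ be the uncentered Hardy--Littlewood maximal function of $\omega'$ on the circle, and consider the seminorm
$$p(x)=\int_0^{2\pi}|\operatorname{Im}(xe^{-i\phi})|\,h(\phi)^2\,d\phi.$$
Then $\max_{S_V}p\le\|h\|_{L^2}^2\lesssim\|\omega'\|_{L^2}^2$. Let $u=e^{i\alpha}$ and $v=e^{i(\alpha+\ell)}$, with $0<\ell\le\pi$. For $\phi$ in the middle third of $[\alpha,\alpha+\ell]$, the numbers $\operatorname{Im}(ue^{-i\phi})$ and $\operatorname{Im}(ve^{-i\phi})$ have opposite signs and modulus at least $\sin(\ell/3)$. For such $\phi$ we also have $h(\phi)\ge|\omega(u)-\omega(v)|/\ell$. Hence
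$$d_p(u,v)\ge\frac\ell3\cdot2\sin\frac\ell3\cdot\frac{|\omega(u)-\omega(v)|^2}{\ell^2}\gtrsim|\omega(u)-\omega(v)|^2.$$
So a fixed multiple of $p$ satisfies \eqref{eqnorm}.
\end{proof}

For smooth $\Omega$, the lemma and rotation invariance give
\begin{equation}\label{eqavg}
\int_{G(n+1,2)}[\Omega]_V^2\,dV\lesssim\int_{G(n+1,2)}\|(\Omega|_{S_V})'\|_{L^2(S_V)}^2\,dV=c_n\int_{S^n}|\nabla\Omega|^2\,d\HH^n.
\end{equation}
A continuous $\Omega\in W^{1,2}(S^n)$ is a limit of smooth functions both uniformly and in $W^{1,2}$. By lower semicontinuity and Fatou's lemma, the left side of \eqref{eqavg} is finite for such an $\Omega$. So (i) follows from Theorem \ref{teo3}(i). Assertion (iii) follows from Theorem \ref{teo3} and Lemma \ref{lemcircle}.

To prove (ii), fix a plane $V$, identify it with $\C$, and let $\omega$ be the restriction of $\pi_VK$ to $S_V$. By Theorem \ref{teo3}(ii) and Lemma \ref{lemcircle}, $\omega\in W^{1,2}$. Let $N\in S_V$. In the first integral in \eqref{eqCK}, integrate over $V^\perp$ and then parametrize the line $N^\perp\cap V$ by $iN\tan\psi$. Since $\omega$ is odd, this gives
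$$C_K(N)=\frac12\int_{-\pi/2}^{\pi/2}\frac{\omega(Ne^{i\psi})+\omega(Ne^{-i\psi})}{\cos\psi}\,d\psi.$$
The integral converges absolutely and uniformly in $N$, because $\omega$ is odd and H\"older continuous. The even Fourier coefficients of $C_K|_{S_V}$ vanish. For odd $j$, the $j$-th coefficient is
$$\widehat\omega(j)\int_{-\pi/2}^{\pi/2}\frac{\cos j\psi}{\cos\psi}\,d\psi=\pm\pi\,\widehat\omega(j).$$
Hence $C_K|_{S_V}\in W^{1,2}$. \qed

\begin{rem}\label{remgap}
Let $n\ge2$. Take smooth odd functions $\Omega_k$ on $S^n$ with disjoint supports, each supported in two antipodal caps of radius at most $2^{-k}$. By making them oscillate rapidly we can arrange that $\|\nabla\Omega_k\|_{L^2}=1$ and $\|\Omega_k\|_{C^{1/2}}\le2^{-k}$. Then $\Omega=\sum_k\Omega_k$ is H\"older continuous and is not in $W^{1,2}(S^n)$. The planes $V$ that meet $\supp\Omega_k$ form a set of measure $O(2^{-k(n-1)})$. By Lemma \ref{lemcircle}, the Cauchy--Schwarz inequality and \eqref{eqavg},
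$$\int_{G(n+1,2)}[\Omega]_V\,dV\lesssim\sum_k2^{-k(n-1)/2}<\infty.$$
So the corresponding kernel has the jump property, by Theorem \ref{teo3}(i).
\end{rem}

\end{document}
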